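# The Identified Set of Proxy-Variable Production Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Proxy-variable estimators of production functions rest on a conditional moment restriction with a generated conditioning variable, and their theory assumes that this restriction has one solution. We determine all of its solutions when both the technology and the productivity process are nonparametric. Suppose that firms choose $m$ flexible inputs optimally, that the other inputs are dynamic and respond to cost shifters, and that productivity and the unobserved input prices follow nonlinear autoregressions with additive innovations. Then there are exactly $m+1$ solutions: the true production function and its ratio to each flexible input's marginal product. The sole exception arises when two of the autoregressions are linear with the same slope, and then there is a continuum. No choice of instruments removes the spurious solutions. Concavity and $m$ further restrictions, which use no data on prices or expenditures, restore point identification and yield a consistent estimator. For a class of input processes that need not come from optimization, we prove a sharp bound of $d+1$ on the number of essentially different solutions with $d$ inputs.

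**Keywords:** Conditional Moment Restrictions, Generated Regressor, Global Identification, Production Function Estimation

**JEL classification:** C14, C23, C26, D24

## 1 Introduction

The proxy-variable method of Olley and Pakes (1996), Levinsohn and Petrin (2003), and Ackerberg, Caves, and Frazer (2015), hereafter ACF, leads to the conditional moment restriction (CMR)

$$
\mathbb E\big[Y_2-f(X_2)\mid Z\big]=g\big(V_1-f(X_1)\big)\quad\text{almost surely}. \tag{1.1}
$$

Here $Y_t$ and $X_t$ are log output and log inputs, $f$ is the log production function, and $g$ is the law of motion of productivity. Planned output $V_1$ is generated in a first stage and belongs to the conditioning vector $Z$.

Yang and Kimoto (2026) find four roots of the usual sample moments in Chilean data. They develop an estimator that retains all the identifying content of a CMR with generated conditioning variables, and they assume that the CMR has a unique solution. This leaves the prior question of what (1.1) identifies.

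Spurious solutions are known in log-linear models. ACF (footnote 16) noticed one, and Kim, Luo, and Su (2019) studied it numerically. The closest work is Ackerberg, Frazer, Kim, Luo, and Su (2023). In linear models with AR(1) shocks, they exhibit one spurious solution per flexible input, and a continuum when persistences coincide. They expect that a dynamic input creates no such solution, and they turn to simulation for nonlinear designs. Isolated multiple solutions of autoregressive moment conditions go back to Sargan (1959); see also Sentana (2024). To our knowledge, the full solution set of (1.1) with unobserved price variation has not been determined for nonparametric $f$ and $g$.

We determine it. Theorem 1 searches over every technology with bounded elasticities and every measurable law of motion. It shows that the solutions are

$$
F_0,\qquad \frac{F_0}{\partial F_0/\partial L_1},\qquad\dots,\qquad \frac{F_0}{\partial F_0/\partial L_m},
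$$

where $F_0$ is the true technology in levels and $L_1,\dots,L_m$ are the flexible inputs. We call the last $m$ functions the *twins* of $F_0$. The list is complete if and only if no two of the productivity and price processes are AR(1) with the same coefficient. Dynamic inputs that respond to cost shifters contribute nothing to the list, which confirms the expectation above.

Theorem 2 selects $F_0$ from the list using quantities alone. Proposition 1 derives from primitives the rank condition needed for root-$N$ inference, and Proposition 2 gives a consistent nonparametric estimator. Theorem 3 drops optimizing behavior and bounds the number of essentially different solutions by the number of inputs plus one.

Other nonparametric results use different information. Gandhi, Navarro, and Rivers (2020) prove non-identification without price variation and restore identification with expenditure shares. Ackerberg, Hahn, and Pan (2022) allow nonseparable technologies when inputs are chosen before the productivity innovation. Hu and Shum (2012) use the joint distribution of several periods, and Utamaru (2026) uses conditionally independent input demand shocks. Bond and Söderbom (2005) stress the identifying role of adjustment costs in the Cobb–Douglas case.

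Section 2 gives two examples, and Section 3 states the model. Section 4 characterizes the identified set and selects the true technology. Section 5 treats general input processes, and Section 6 concludes. All proofs are in the appendix.

## 2 Motivating Examples

**Four roots with three inputs.** Let $W_t=(X_t^\top,V_t)^\top$. Take $f(x)=x^\top\beta$, let $g$ be affine with slope $\gamma$, and put $c=(-\beta^\top,1)^\top$. With instruments $(1,W_1)$, the sample equations in Yang and Kimoto (2026, Section 2) reduce to

$$
c^\top\widehat M=\gamma c^\top ,
$$

where $\widehat M$ is the slope matrix in the least-squares regression of $W_2$ on $(1,W_1)$. Their four roots are thus the four left eigenvectors of a $4\times4$ matrix. If $\mathbb E[W_2\mid W_1]$ is affine, every population root also solves the CMR given $W_1$. Multiplicity can therefore be a property of the CMR itself.

**A well-behaved spurious technology.** Consider the CES technology

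$$
F_0(L,K)=\{aL^\alpha+(1-a)K^\alpha\}^{\nu/\alpha},\qquad a,\alpha,\nu\in(0,1).
$$

Suppose that labor is flexible, so that $e^{\omega}\,\partial F_0/\partial L$ equals the real wage, where $\omega$ is log productivity. Planned output $e^\omega F_0$ is then the wage times

$$
\frac{F_0}{\partial F_0/\partial L}=\frac1\nu\Big\{L+\frac{1-a}{a}L^{1-\alpha}K^{\alpha}\Big\}. \tag{2.1}
$$

If the wage is Markov, (2.1) solves (1.1), with the log wage in the role of productivity. This twin is increasing and concave, and its elasticities lie in $(0,1)$. It has constant returns to scale whatever the true $\nu$. The usual shape restrictions do not exclude it.

## 3 Econometric framework

### Basic Notation

We write $\mathbf 1$ for a vector of ones and $\partial_j$ for a partial derivative. A function $\Phi$ is *translative* if $\Phi(u+s\mathbf 1)=\Phi(u)+s$ for all real $s$. An *exponential polynomial* is a finite linear combination of functions $y^ne^{cy}$ with $n\in\{0,1,\dots\}$ and $c\in\mathbb C$. If it is bounded on $\mathbb R$, it is a *trigonometric polynomial*, that is, a finite linear combination of functions $e^{\mathrm i\tau y}$ with real $\tau$.

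### 3.1 Data, conditional moment restriction, and identified set

For $t=1,2$, let

$$
Y_t=V_t+\varepsilon_t,\qquad V_t=f_0(X_t)+\omega_t,\qquad \mathbb E[\varepsilon_t\mid\mathcal I_t]=0 .
$$

The firm's information sets satisfy $\mathcal I_1\subset\mathcal I_2$, and $(X_t,\omega_t)$ is $\mathcal I_t$-measurable. The variables $Y_t,X_t,V_t$ are integrable. We split $X_t=(\ell_t,k_t)\in\mathbb R^m\times\mathbb R^q$ into flexible and dynamic inputs and put $d=m+q$. Either $m$ or $q$ may be zero.

As in ACF, a proxy reveals planned output: $V_t=\eta_0(S_t)=\mathbb E[Y_t\mid S_t]$ for observed regressors $S_t$. Doraszelski and Li (2025) discuss the strength of this requirement. No proxy is needed if $\varepsilon_t=0$. The conditioning vector is $Z=(X_1,V_1,A)$, where $A$ is any finite vector of observed $\mathcal I_1$-measurable variables.

The *identified set* $\mathcal S$ consists of the Lipschitz functions $f:\mathbb R^d\to\mathbb R$ for which (1.1) holds with some Borel $g$. The Lipschitz condition says that output elasticities are bounded. An additive constant in $f$ can be absorbed into productivity, so we regard functions that differ by a constant as equal.

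### 3.2 Assumptions

Let $p_{jt}$ be the unobserved log real price of flexible input $j$. Write $U_t=(\omega_t,p_{1t},\dots,p_{mt})$, with coordinates indexed by $0,\dots,m$.

**Assumption 1 (Flexible inputs).**

(a) $f_0$ is Lipschitz and $C^1$, with $\partial_jf_0>0$ for $j\le m$. The log marginal products $\pi_j=f_0+\log\partial_jf_0-\ell_j$ satisfy $\omega_t+\pi_j(X_t)=p_{jt}$.

(b) The map $x=(\ell,k)\mapsto(\pi(x),k)$ is a Lipschitz bijection of $\mathbb R^d$ with a Lipschitz inverse.

Part (a) is the first-order condition of a price-taking firm. Part (b) says that input demands exist at all prices and have bounded elasticities. It holds for Cobb–Douglas technologies whose flexible elasticities sum to less than one. It also holds for CES technologies with decreasing returns, because the Jacobian and its inverse are bounded and Hadamard's global inverse theorem applies.

**Assumption 2 (Productivity and prices).**

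(a) $U_2=H(U_1)+\zeta$, where $H(u)=(h_0(u_0),\dots,h_m(u_m))$, each $h_j$ is $C^3$, and $\inf h_j'>0$.

(b) $\zeta$ has mean zero and is independent of $\mathcal I_1$. It has a density whose weak derivatives up to order two are integrable.

The innovations to productivity and prices may be dependent on each other. Their distribution and the functions $h_j$ are unknown. Stationarity is not required.

**Assumption 3 (Dynamic inputs and support).**

(a) $k_2=\kappa(U_2,R+\zeta^*,k_1)$, where $\kappa$ is Lipschitz and $R\in\mathbb R^q$ is a function of $Z$. For each $(u,k')$ there is a $k$ such that $k'$ is interior to $\{\kappa(u,r,k):r\in\mathbb R^q\}$.

(b) $(\zeta,\zeta^*)$ is integrable and independent of $\mathcal I_1$, and its characteristic function has no zeros.

(c) $(U_1,k_1,R)$ has an everywhere positive Lebesgue density.

The vector $\zeta^*$ may be degenerate. If $q=0$, only part (c) is imposed. The researcher need not know $\kappa$ or how $R$ depends on $Z$.

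**Example 1 (Predetermined capital).** Let $R$ be log investment, $\zeta^*=0$, and $k_2=\log\{(1-\delta)e^{k_1}+e^{R}\}$. Include $k_2$ in $A$. Part (c) requires shocks to the cost of investment.

**Example 2 (Adjustment costs).** Suppose that $k_t=\kappa(U_t,r_t,k_{t-1})$ is chosen in period $t$, where the unobserved price follows $r_2=h^*(r_1)+\zeta^*$. If the policy is one-to-one in $r$ and $A$ includes the second lag $k_0$, then $R=h^*(r_1)$ is a function of $Z$.

## 4 The identified set and point identification

### 4.1 All solutions of the conditional moment restriction

Define the twins in logs by

$$
f_j=f_0-\pi_j=\ell_j-\log\partial_jf_0,\qquad j=1,\dots,m .
$$

We say that there is a *tie* if two of $h_0,\dots,h_m$ are affine with the same slope.

**Theorem 1.** *Suppose Assumptions 1–3 hold.*

*(i) The functions $f_0,\dots,f_m$ are distinct elements of $\mathcal S$, with laws of motion $h_0,\dots,h_m$. They solve (1.1) even if $Z$ is replaced by $\mathcal I_1$.*

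*(ii) If there is no tie, then $\mathcal S=\{f_0,f_1,\dots,f_m\}$.*

*(iii) If $h_j$ and $h_l$ are tied, then $af_j+(1-a)f_l\in\mathcal S$ for every real $a$.*

**Proof of Theorem 1:** See Appendix A.1.

Parts (i) and (iii) are direct extensions of the linear calculations in Ackerberg et al. (2023). The substance of the theorem is part (ii). It implies that (1.1) point identifies the technology if and only if there is no flexible input. It also shows that equal dynamics are harmful only when they are linear. If productivity and the wage share a nonlinear law of motion, a model with one flexible input still has just two solutions.

The proof uses two symmetries. Raising productivity and all log prices by the same amount leaves current flexible inputs unchanged. Raising their *forecasts* by the same amount leaves the distribution of next period's flexible inputs unchanged, at given dynamic inputs. Any solution must respect both symmetries. We show that a solution mixing two coordinates of $U_t$ can do so only if their laws of motion are affine.

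**Remark 1 (Cost shifters are needed).** Let $m=0$, $\omega_2=\gamma\omega_1+\zeta$, and $k_2=\delta k_1+\omega_1$ with $\delta\ne\gamma$. Then $\omega_t+(\delta-\gamma)k_t$ is AR(1) with coefficient $\delta$, so $f_0-(\delta-\gamma)k$ is a second solution. A dynamic input can thus create a spurious solution when Assumption 3 fails.

**Remark 2 (Mean independence is not enough).** Let $m=1$, $q=0$, and $h_j(y)=\gamma_jy$ with distinct $\gamma_j>0$. Put

$$
\Phi(u)=\log(e^{u_0}+e^{u_1}),\qquad G(y)=1+\log(e^{\gamma_0y}+e^{\gamma_1y}).
$$

For standard normal $e\in\mathbb R^2$, the map $\sigma\mapsto\mathbb E\,\Phi(H(u)+\sigma e)$ increases continuously on $[0,\infty)$ from $\Phi(H(u))<G(\Phi(u))$ to infinity. It therefore equals $G(\Phi(u))$ at some $\sigma(u)$. With $\zeta=\sigma(U_1)e$, the variable $\Phi(U_t)$ is the productivity of a third solution. Independence in Assumption 2(b) restricts only the true process. Candidate solutions need satisfy nothing beyond (1.1).

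### 4.2 Selecting the true technology

Write $T_0f=f$ and $T_jf=\ell_j-\log\partial_jf$ for $j=1,\dots,m$. Let $\mathcal C$ be the class of $C^2$ functions $f$ such that $\partial_jf>0$ for $j\le m$, every $T_jf$ is Lipschitz, and the technology in levels has a negative definite Hessian in the flexible inputs.

A candidate $f$ implies the log prices $V_t-T_jf(X_t)$. Requiring these to be Markov in mean, like productivity, gives the system

$$
\mathbb E\big[Y_2-T_jf(X_2)\mid Z\big]=g_j\big(V_1-T_jf(X_1)\big),\qquad j=0,\dots,m. \tag{4.1}
$$

It uses the same data as (1.1).

**Theorem 2.** *Suppose Assumptions 1–3 hold, there is no tie, and $f_0\in\mathcal C$. Then $f_0$ is the only element of $\mathcal C$ that solves (4.1) for some Borel $g_0,\dots,g_m$.*

**Proof of Theorem 2:** See Appendix A.2.

Input and output quantities therefore identify the technology, each firm's productivity and input prices, and all the laws of motion, up to the constant in $f_0$. The twin (2.1) belongs to $\mathcal C$, so concavity alone would not suffice. In the linear model, Ackerberg et al. (2023) combine moments for the input process with a sign restriction. Theorem 2 is a nonparametric counterpart in which concavity supplies the sign.

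### 4.3 Estimation

Root-$N$ inference also requires that the linearized CMR have no nontrivial solution.

**Proposition 1.** *Suppose Assumptions 1–3 hold and there is no tie. If $\dot f$ is Lipschitz, $\dot g$ is Borel, and*

$$
\mathbb E[\dot f(X_2)\mid Z]=h_0'(\omega_1)\dot f(X_1)-\dot g(\omega_1)\quad\text{almost surely},
$$

*then $\dot f$ is constant.*

**Proof of Proposition 1:** See Appendix A.3.

Consider a correctly specified smooth family $(f_\theta,g_\theta)$ with $f_\theta(0)=0$, in which $f_\theta$ and $\nabla_\theta f_\theta$ are Lipschitz in $x$. Suppose that the parametrization and its derivative are one-to-one. The two identification hypotheses of Yang and Kimoto (2026) are then settled. By Proposition 1, the rank condition in their Assumption 2(c) holds. By Theorem 1, the uniqueness condition in their Assumption 2(a) holds if and only if the family contains no twin together with its law of motion.

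For nonparametric estimation, we apply their kernel criterion to (4.1). Normalize $f_0(0)=0$. Let $\Theta$ be a set of tuples $\theta=(f,g_0,\dots,g_m)$ with $f\in\mathcal C$ and $f(0)=0$, containing $\theta_0=(f_0,h_0,\dots,h_m)$. For $N$ i.i.d. firms, let $\widehat Z_i$ be $Z_i$ with $\widehat\eta(S_{i1})$ in place of $V_{i1}$, and put

$$
\widehat\rho_{ij}(\theta)=Y_{i2}-T_jf(X_{i2})-g_j\big(\widehat\eta(S_{i1})-T_jf(X_{i1})\big).
$$

For a fixed bandwidth $b>0$, let $\widehat\theta$ minimize over $\Theta$

$$
Q_N(\theta)=\frac1{N^2}\sum_{j=0}^m\sum_{i,i'}\widehat\rho_{ij}(\theta)\widehat\rho_{i'j}(\theta)\exp\Big\{-\frac{\|\widehat Z_i-\widehat Z_{i'}\|^2}{2b^2}\Big\}.
$$

**Proposition 2.** *Maintain the conditions of Theorem 2. Suppose that the functions $T_jf$ and $g_j$ have a common Lipschitz constant over $\Theta$, and that $\Theta$ is compact under locally uniform convergence of these functions. If $N^{-1}\sum_i|\widehat\eta(S_{i1})-V_{i1}|\to_p0$, then $\widehat\theta\to_p\theta_0$.*

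**Proof of Proposition 2:** See Appendix A.4.

## 5 Counting solutions without optimizing behavior

We now drop Assumptions 1–3 and take $Z=W_1=(X_1,V_1)$. By iterated expectations, a larger conditioning set can only remove solutions.

**Assumption 4 (Input process).** $W_1$ has support $\mathbb R^{d+1}$, and $X_2=\chi(a(W_1),e)$. Here $\chi$ is Lipschitz, $e$ is integrable and independent of $W_1$, and $a$ takes values in $\mathbb R^d$. With $\mu(w)=\mathbb E[V_2\mid W_1=w]$, the map $(a,\mu)$ is $C^1$ and its Jacobian is nonsingular on a dense set.

The past may thus affect the $d$ inputs through any $d$ indices. This covers nonlinear vector autoregressions with additive innovations. It allows deterministic investment rules and prices that respond to past productivity.

Call a solution $(f,g)$ *smooth* if both functions are $C^\infty$, $f$ is Lipschitz, $\inf g'>0$, and $g'(y)$ has a limit in $(0,\infty]$ as $y\to\infty$. Call two solutions *related* if their technologies differ by a constant on some nonempty open set, or if their laws of motion are affine with the same slope.

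**Theorem 3.** *Under Assumption 4, any collection of pairwise unrelated smooth solutions of (1.1) has at most $d+1$ members. The bound is attained for every $d$.*

**Proof of Theorem 3:** See Appendix A.5.

In particular, at most $d+1$ smooth solutions have real-analytic technologies, if AR(1) solutions with a common coefficient are counted once. With three inputs, four is therefore the largest possible count even when $f$ and $g$ are nonparametric. We make no claim about whether the four Chilean sample roots correspond to population solutions.

## 6 Conclusion

Under the conditions of Section 3 and without ties, the proxy-variable CMR determines a nonparametric technology up to an explicit finite list. Each flexible input adds one spurious solution, and dynamic inputs add none. An estimator that preserves the identifying content of the CMR also preserves this ambiguity. The system (4.1) removes it without new data.

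The results rely on Hicks-neutral productivity, an invertible proxy, full support, and innovations that are independent of the past. Remark 2 shows that the last condition cannot simply be dropped. We have not obtained a convergence rate for the nonparametric estimator.

## Appendix A. Proofs of the main results

The arguments use three lemmas, which are proved in Appendices A.6–A.8. The first rests on the classical bounded completeness of location families; see Mattner (1993). The second is an elementary form of an idea behind Lie's superposition principle (Lie and Scheffers, 1893) and Cartan's (1908) bound on the symmetries of a three-web.

**Lemma A.1.** *Suppose Assumptions 1–3 hold. Let $\Phi(u,k)$ be Lipschitz, and let $\mathbb E[\Phi(U_2,k_2)\mid Z]$ be almost surely a function of $(U_1,k_1)$. Then $\Phi$ does not depend on $k$. Moreover, the conditional expectation equals $\overline\Phi(H(U_1))$, where $\overline\Phi(a)=\mathbb E\,\Phi(a+\zeta)$ is $C^3$.*

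**Lemma A.2.** *Let $D\subset\mathbb R^n$ be open and invariant under translation along $\mathbf 1$. Let $\Psi\in C^3(D)$ be translative, and let $\lambda,\lambda_1,\dots,\lambda_n\in C^2(\mathbb R)$ satisfy*

$$
\lambda(\Psi(y))=\sum_j\partial_j\Psi(y)\,\lambda_j(y_j)\quad\text{on }D. \tag{A.1}
$$

*Put $J(y)=\{j:\partial_j\Psi(y)\ne0\}$, and call $y$ regular if $J$ is constant near $y$. Regular points are dense in $D$. If $|J(y)|\ge2$ at a regular point, then $\lambda$ and the $\lambda_j$ with $j\in J(y)$ are exponential polynomials.*

**Lemma A.3.** *Fix $\tau>0$. For $c\in\mathbb C$, let $\varphi^c_t$ be the flow on $\mathbb R$ of $\xi^c(y)=\operatorname{Im}(ce^{\mathrm i\tau y})$. Let $a,b\in\mathbb C$ and $y,\tilde y\in\mathbb R$ satisfy*

$$
\sup_{t\ge0}\frac{(\varphi_t^{za})'(y)}{(\varphi_t^{zb})'(\tilde y)}<\infty\quad\text{for every }z\in\mathbb C\text{ with }|z|=1 .
$$

*Then either $a=b=0$, or $ae^{\mathrm i\tau y}$ and $be^{\mathrm i\tau\tilde y}$ are nonzero and have the same argument.*

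### A.1 Proof of Theorem 1

**Step 1.** We rewrite the CMR in terms of the latent state. Let $\mathsf x$ be the inverse of the map in Assumption 1(b). For a Lipschitz $f$, define

$$
\Phi(u,k)=u_0+(f_0-f)\big(\mathsf x(u_1-u_0,\dots,u_m-u_0,k)\big).
$$

This function is Lipschitz and translative in $u$, and $V_t-f(X_t)=\Phi(U_t,k_t)$. Up to constants, $f=f_j$ if and only if $\Phi=u_j$. Since $\mathbb E[\varepsilon_2\mid\mathcal I_1]=0$, the CMR reads

$$
\mathbb E[\Phi(U_2,k_2)\mid Z]=g(\Phi(U_1,k_1)).
$$

By Assumption 2, $\Phi=u_j$ satisfies this equation with $g=h_j$, even given $\mathcal I_1$. If $h_j$ and $h_l$ are tied, then $\Phi=au_j+(1-a)u_l$ satisfies it with an affine $g$. This proves (i) and (iii).

For (ii), take $f\in\mathcal S$ and suppose, for a contradiction, that $\Phi$ is not a coordinate plus a constant. By Lemma A.1, $\Phi$ depends only on $u$. By Assumption 3(c), $\overline\Phi(H(u))=g(\Phi(u))$ for almost every $u$.

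**Step 2.** We show that $\Phi$ is $C^3$ and derive a differential equation. By Fubini's theorem, the last equality holds almost everywhere on some line $u^*+\mathbb R\mathbf 1$. Hence $g$ agrees almost everywhere with the $C^3$ function

$$
G(y)=\overline\Phi\big(H(u^*+\{y-\Phi(u^*)\}\mathbf 1)\big).
$$

The preimage of a null set under a translative function is null. By continuity,

$$
\overline\Phi(H(u))=G(\Phi(u))\quad\text{for all }u. \tag{A.2}
$$

The map $H$ is a $C^3$ diffeomorphism of $\mathbb R^{m+1}$. Put $\lambda_j=1/h_j'$, which is bounded and $C^2$. The curve $u(s)=H^{-1}(H(u)+s\mathbf 1)$ has velocity $(\lambda_j(u_j))_j$ at $s=0$. Because $\overline\Phi$ is translative, (A.2) gives

$$
G(\Phi(u(s)))=G(\Phi(u))+s .
$$

Since $\Phi(u(s))-\Phi(u)=O(|s|)$, we must have $G'(\Phi(u))\neq0$. As $\Phi$ maps onto $\mathbb R$, $G'$ never vanishes. Thus $\Phi=G^{-1}\circ\overline\Phi\circ H$ is $C^3$, and $\lambda=1/G'$ is $C^2$.

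Differentiate the last display at $s=0$, and then replace $u$ by $u+s\mathbf 1$, which leaves $\nabla\Phi$ unchanged. This gives

$$
\lambda(\Phi(u)+s)=\sum_{j=0}^m\partial_j\Phi(u)\,\lambda_j(u_j+s)\quad\text{for all }u,s. \tag{A.3}
$$

Translativity also gives $\sum_j\partial_j\Phi=1$.

**Step 3.** We show that $\partial_j\Phi\equiv0$ if $\lambda_j$ is not an exponential polynomial. By Lemma A.2, at each regular point either $j\notin J(u)$ or $J(u)=\{j\}$. Thus $\partial_j\Phi\in\{0,1\}$ on a dense set, and by continuity it is constant. If it were one, then $J(u)=\{j\}$ on a dense set and $\Phi-u_j$ would be constant. We have excluded this case.

**Step 4.** We show that $\partial_j\Phi\equiv0$ for every nonconstant $\lambda_j$. By Step 3, only bounded exponential polynomials contribute to the right side of (A.3). These are trigonometric polynomials, and hence so is $\lambda$.

Suppose that one of them, $\lambda_j$, has a nonzero coefficient at a frequency $\tau>0$. Let $a$ and $a_l$ be the coefficients of $e^{\mathrm i\tau y}$ in $\lambda$ and $\lambda_l$, with $a_l=0$ for the coordinates removed in Step 3. Comparing coefficients of $e^{\mathrm i\tau s}$ in (A.3) gives

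$$
ae^{\mathrm i\tau\Phi(u)}=\sum_l\partial_l\Phi(u)\,a_le^{\mathrm i\tau u_l}.
$$

Multiply by a unit complex number $z$ and take imaginary parts. Uniqueness for ordinary differential equations then yields

$$
\Phi\big(\varphi_t^{za_0}(u_0),\dots,\varphi_t^{za_m}(u_m)\big)=\varphi_t^{za}(\Phi(u)).
$$

Differentiate in $u_j$. With $C$ the Lipschitz constant of $\Phi$,

$$
|\partial_j\Phi(u)|\,(\varphi_t^{za})'(\Phi(u))\le C\,(\varphi_t^{za_j})'(u_j).
$$

Since $a_j\ne0$, Lemma A.3 shows that $e^{\mathrm i\tau(\Phi(u)-u_j)}$ is constant on the open set $\{\partial_j\Phi\ne0\}$. Hence $\Phi-u_j$ is locally constant on that set, and $\partial_j\Phi=1$ there. By continuity the set is either empty or all of $\mathbb R^{m+1}$. The second case is excluded.

**Step 5.** Now $\Phi$ depends only on the set $B$ of coordinates for which $h_j$ is affine. Let $\gamma_j$ denote their slopes. The right side of (A.3) does not depend on $s$, so $G$ is affine, with some slope $\gamma\neq0$. Differentiating (A.2) gives

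$$
\gamma_j\,\mathbb E\big[\partial_j\Phi(H(u)+\zeta)\big]=\gamma\,\partial_j\Phi(u),\qquad j\in B. \tag{A.4}
$$

We claim that

$$
\sum_{j\in B}\gamma_j^{-n}\,\partial_j\Phi(u)=\gamma^{-n}\quad\text{for all }u\text{ and }n=0,1,2,\dots
$$

The case $n=0$ is translativity. To pass from $n$ to $n+1$, multiply (A.4) by $\gamma_j^{-n-1}$ and sum over $j$.

Geometric sequences with distinct ratios are linearly independent, and the $\gamma_j$ are distinct because there is no tie. Hence $\gamma=\gamma_j$ for exactly one $j$, and $\nabla\Phi$ is everywhere the $j$th unit vector. This is the desired contradiction. ∎

### A.2 Proof of Theorem 2

Since $T_jf_0=f_j$, Theorem 1(i) shows that $f_0$ solves (4.1). Let $f\in\mathcal C$ be any solution, and let $F$ and $F_0$ be the technologies in levels. For $j\ge1$, write $P_j=\partial F_0/\partial L_j$ and $Q_j=\partial F/\partial L_j$. Set $P_0=Q_0=1$.

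We have $\exp(T_jf)=F/Q_j$. By Theorem 1(ii), there is a map $\sigma$ of $\{0,\dots,m\}$ into itself such that $F/Q_j$ is proportional to $F_0/P_{\sigma(j)}$. If $\sigma(0)=0$, we are done. Suppose instead that $n=\sigma(0)\ge1$. Then, for constants $c_j>0$,

$$
Q_j=\Lambda_j(P)\equiv c_j\,P_{\sigma(j)}/P_n,\qquad j=1,\dots,m .
$$

The map $\sigma$ is a permutation. Otherwise two of $Q_0,\dots,Q_m$ would be proportional, and the Hessian $\nabla_L^2F$ would be singular.

The chain rule gives $\nabla\Lambda=(-\nabla^2_LF)(-\nabla^2_LF_0)^{-1}$. This is a product of two symmetric positive definite matrices, so all its eigenvalues are positive.

Let $B$ be the cycle of $\sigma$ through $0$, with $0$ removed. It contains $n$. For $j\in B$, the function $\Lambda_j$ depends only on $(P_l)_{l\in B}$. Thus $\nabla\Lambda$ is block triangular, and its $B\times B$ block has positive eigenvalues.

But $\sigma(j)\neq j$ on $B$. The diagonal of this block is therefore zero except for $\partial_n\Lambda_n=-\Lambda_n/P_n<0$. Its trace is negative, a contradiction. ∎

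### A.3 Proof of Proposition 1

**Step 1.** As in Appendix A.1, write $\dot f(X_t)=\phi(U_t,k_t)$, where $\phi$ is Lipschitz and invariant under translation along $\mathbf 1$. By Lemma A.1, $\phi$ does not depend on $k$.

By Assumption 3(c) and continuity, $\overline\phi(H(u))-h_0'(u_0)\phi(u)$ is a function of $u_0$ alone. Setting $u_0=0$ and using invariance shows that $\phi$ is $C^3$. Differentiating in $u_j$ for $j\ge1$ gives

$$
\partial_j\overline\phi(H(u))=\partial_j\phi(u)\,\lambda_j(u_j)/\lambda_0(u_0). \tag{A.5}
$$

The left side is constant along the curve $H^{-1}(H(u)+s\mathbf 1)$. Differentiating along that curve, we obtain

$$
\sum_{l=0}^m\partial_l\partial_j\phi(u)\,\lambda_l(u_l)+\partial_j\phi(u)\{\lambda_j'(u_j)-\lambda_0'(u_0)\}=0. \tag{A.6}
$$

Let $B=\{j\ge1:\partial_j\phi\not\equiv0\}$. If $B$ is empty, invariance makes $\phi$ constant. Suppose that it is not empty.

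**Step 2.** We show that $h_0$ and the $h_j$ with $j\in B$ are affine. Any element of $B$ belongs to $J=\{j\ge1:\partial_j\phi\ne0\}$ on some translation-invariant open set where $J$ is constant. On that set, divide (A.6) by $\partial_j\phi$. This expresses each $\lambda_j'$ with $j\in J$ linearly in $\lambda_0'$ and $(\lambda_l)_{l\in J\cup\{0\}}$. Differentiating one of these equations in $u_0$ does the same for $\lambda_0''$.

The coefficients are constant along lines parallel to $\mathbf 1$, so these functions solve a linear system with constant coefficients. Being bounded, $\lambda_0$ and all $\lambda_j$ with $j\in B$ are trigonometric polynomials.

Fix $\tau>0$. Let $a_l$ be their coefficients at this frequency, with $a_l=0$ for the other coordinates. Comparing coefficients along $u+s\mathbf 1$ shows that (A.6) holds with $\xi^{za_l}$ in place of each $\lambda_l$. Along the flow $u(t)=(\varphi_t^{za_l}(u_l))_l$, that identity says that

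$$
\partial_j\phi(u(t))\,\frac{(\varphi_t^{za_j})'(u_j)}{(\varphi_t^{za_0})'(u_0)}
$$

is constant in $t$. Since $\partial_j\phi$ is bounded, Lemma A.3 applies wherever $\partial_j\phi(u)\ne0$. The function $e^{\mathrm i\tau(u_0-u_j)}$ cannot be constant on a nonempty open set, so $a_0=a_j=0$ for $j\in B$. As $\tau$ was arbitrary, these $\lambda$'s are constant.

**Step 3.** Let $\gamma_l$ be the slopes for $l\in B\cup\{0\}$. By (A.6) and invariance, $\sum_l\partial_l\phi/\gamma_l$ is a constant $c$. Since $\sum_l\partial_l\phi=0$, this reads $\sum_{j\in B}c_j\partial_j\phi=c$ with $c_j=1/\gamma_j-1/\gamma_0\ne0$.

Equation (A.5) is now (A.4) with $(\phi,\gamma_0)$ in place of $(\Phi,\gamma)$. The same induction gives

$$
\sum_{j\in B}c_j\gamma_j^{-n}\,\partial_j\phi=c\,\gamma_0^{-n}\quad\text{for all }n\ge0 .
$$

The slopes are distinct, so $\partial_j\phi\equiv0$ for $j\in B$. This is a contradiction. ∎

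### A.4 Proof of Proposition 2

Let $\Upsilon$ be the Hilbert-space feature map of the Gaussian kernel. It has norm one and Lipschitz constant $1/b$, and

$$
Q_N(\theta)=\sum_j\Big\|N^{-1}\sum_i\widehat\rho_{ij}(\theta)\Upsilon(\widehat Z_i)\Big\|^2 .
$$

Let $\rho_{ij}(\theta)$ be the residual at $\eta_0$. It is continuous in $\theta$ and has the integrable envelope $\bar\rho_i=C(1+|Y_{i2}|+|V_{i1}|+\|X_{i1}\|+\|X_{i2}\|)$.

Put $\Delta_i=|\widehat\eta(S_{i1})-V_{i1}|$. For every $M$, uniformly in $\theta$,

$$
\|\widehat\rho_{ij}\Upsilon(\widehat Z_i)-\rho_{ij}\Upsilon(Z_i)\|\le(C+M/b)\Delta_i+2\bar\rho_i\,\mathbb 1\{\bar\rho_i>M\}.
$$

Averaging, and letting first $N$ and then $M$ grow, shows that the first stage is asymptotically negligible.

By compactness and dominated convergence, $\Theta$ can be covered by finitely many balls on which the expected oscillation of $\rho_{ij}$ is arbitrarily small. The law of large numbers, applied at the centers and to the oscillations, shows that $Q_N$ converges uniformly in probability to the continuous function $Q(\theta)=\sum_j\|\mathbb E[\rho_{ij}(\theta)\Upsilon(Z_i)]\|^2$.

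The Gaussian kernel embeds finite signed measures injectively (Sriperumbudur et al., 2011). Thus $Q(\theta)=0$ if and only if (4.1) holds. Theorem 2, full support, and continuity of the $g_j$ make $\theta_0$ the only zero. Consistency follows from compactness. ∎

### A.5 Proof of Theorem 3

Take finitely many pairwise unrelated smooth solutions $(f^j,g^j)$. Write $w=(x,v)$, $\Phi^j(w)=v-f^j(x)$, and $\lambda_j=1/(g^j)'$. It suffices to find a point at which the gradients $\nabla\Phi^j\in\mathbb R^{d+1}$ are linearly independent. These gradients depend only on $x$.

By continuity and full support,

$$
g^j(\Phi^j(w))=\mu(w)-\mathbb E\,f^j(\chi(a(w),e))\quad\text{for all }w. \tag{A.7}
$$

**Step 1.** We first treat the solutions with affine laws. Number them $1,\dots,n$, and let $\gamma_1,\dots,\gamma_n$ be their slopes, which are distinct. Put $\mathcal M(w)=(\chi(a(w),0),\mu(w))$. Since $f^j$ and $\chi$ are Lipschitz, (A.7) gives

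$$
\Phi^j(\mathcal M(w))=\gamma_j\Phi^j(w)+O(1)\quad\text{uniformly in }w .
$$

For $s\in\mathbb R^n$, define $w^{(1)}=(0,s_1)$ and $w^{(l+1)}=\mathcal M(w^{(l)})+(0,s_{l+1})$. Then

$$
\big(\Phi^j(w^{(n)})\big)_{j\le n}=\Gamma s+E(s),
$$

where $\Gamma=(\gamma_j^{\,n-l})_{j,l}$ is an invertible Vandermonde matrix and $E$ is bounded and continuous.

For each $y\in\mathbb R^n$, Brouwer's theorem gives a fixed point of $s\mapsto\Gamma^{-1}(y-E(s))$. Hence $(\Phi^1,\dots,\Phi^n)$ maps onto $\mathbb R^n$. By Sard's theorem its Jacobian has rank $n$ somewhere, and therefore on $O\times\mathbb R$ for a nonempty open $O\subset\mathbb R^d$. If $n=0$, we start instead from any one solution, whose gradient is nonzero.

**Step 2.** At a dense set of points $w$, the inverse function theorem gives a curve through $w$ along which $a$ is constant and $\mu$ increases at unit speed. Let $\beta(w)$ be its velocity. Differentiating (A.7) along the curve gives, for every solution,

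$$
\nabla\Phi^j(w)^\top\beta(w)=\lambda_j(\Phi^j(w)). \tag{A.8}
$$

**Step 3.** We add the remaining solutions one at a time. Suppose that $\nabla\Phi^1,\dots,\nabla\Phi^r$ are independent on $O\times\mathbb R$, and that $g^{r+1}$ is not affine. Assume that $\nabla\Phi^{r+1}$ lies in their span throughout $O\times\mathbb R$.

The $v$-components show that the coefficients of this linear combination sum to one. Thus $\nabla(f^1-f^{r+1})$ lies in the span of the independent gradients $\nabla(f^1-f^j)$, $2\le j\le r$. After shrinking $O$, the rank theorem makes $f^1-f^{r+1}$ a smooth function of these differences. Equivalently,

$$
\Phi^{r+1}=\Psi(\Phi^1,\dots,\Phi^r)\quad\text{on }O\times\mathbb R,
$$

where $\Psi$ is smooth and translative on the open, translation-invariant image $D$ of $O\times\mathbb R$.

By (A.8) and continuity, (A.1) holds on $D$ with $\lambda=\lambda_{r+1}$. Take a regular point. If $J=\{j\}$ there, then $f^{r+1}-f^j$ is constant on an open set, which is excluded. Hence $|J|\ge2$, and Lemma A.2 makes the bounded function $\lambda_{r+1}$ a trigonometric polynomial. It has a limit at infinity, so it is constant. Then $g^{r+1}$ is affine, a contradiction.

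The $r+1$ gradients are therefore independent on a smaller set $O'\times\mathbb R$. Induction proves the bound.

**Step 4.** For attainment, take affinely independent $b_1,\dots,b_{d+1}\in\mathbb R^d$ and distinct $\gamma_j\in(0,1)$. Let $C$ be the invertible matrix with rows $(-b_j^\top,1)$. Set $W_2=C^{-1}\operatorname{diag}(\gamma)\,CW_1+e$, with $W_1$ and $e$ independent standard normal. Assumption 4 holds, and the pairs $f^j(x)=b_j^\top x$, $g^j(y)=\gamma_jy$ are $d+1$ unrelated smooth solutions. ∎

### A.6 Proof of Lemma A.1

Suppose that $q\ge1$. The vector $(U_1,k_1,R)$ is a function of $Z$, and $(\zeta,\zeta^*)$ is independent of $Z$. The conditional expectation therefore equals $\Xi(H(U_1),R,k_1)$, where

$$
\Xi(a,r,k)=\mathbb E\,\Phi\big(a+\zeta,\kappa(a+\zeta,r+\zeta^*,k)\big)
$$

is continuous. By the hypothesis, Assumption 3(c), and surjectivity of $H$, the function $\Xi$ does not depend on $r$.

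Fix $k$ and $r_0$. The function

$$
\Delta(a,r)=\Phi(a,\kappa(a,r+r_0,k))-\Phi(a,\kappa(a,r,k))
$$

is bounded and continuous, and $\mathbb E\,\Delta(a+\zeta,r+\zeta^*)=0$ for all $(a,r)$. This remains true after adding an independent standard normal vector to $(\zeta,\zeta^*)$. The sum has a density whose Fourier transform has no zeros.

Wiener's theorem (Rudin, 1991, Theorem 9.5) states that the translates of such a function span a dense subspace of $L^1$. Hence $\Delta\equiv0$. It follows that $\Phi(u,\cdot)$ is constant on each set $\{\kappa(u,r,k):r\in\mathbb R^q\}$. By Assumption 3(a), it is locally constant on $\mathbb R^q$, and thus constant.

For any $q$, the formula for the conditional expectation now follows from Assumption 2. If $p$ is the density of $\zeta$, then $\nabla\overline\Phi(a)=\int\nabla\Phi(y)\,p(y-a)\,dy$. Here $\nabla\Phi$ is bounded and $p$ has two integrable weak derivatives. The convolution of a bounded function with an integrable one is continuous, so $\nabla\overline\Phi$ is $C^2$. ∎

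### A.7 Proof of Lemma A.2

In any nonempty open subset of $D$, a point that maximizes $|J|$ is regular. This proves density.

Let $y^*$ be regular, with $J=J(y^*)$ and $|J|\ge2$. The derivatives of $\Psi$ are invariant along $\mathbf 1$, so $J(y)=J$ in a neighborhood of the whole line $y^*+\mathbb R\mathbf 1$. For $j\in J$, differentiate (A.1) in $y_j$ and divide by $\partial_j\Psi$:

$$
\lambda_j'(y_j)=\lambda'(\Psi(y))-\sum_{l\in J}A_{jl}(y)\lambda_l(y_l),\qquad A_{jl}=\frac{\partial_j\partial_l\Psi}{\partial_j\Psi}. \tag{A.9}
$$

Choose distinct $j,r\in J$ and differentiate (A.9) in $y_r$:

$$
\partial_r\Psi(y)\,\lambda''(\Psi(y))=A_{jr}(y)\lambda_r'(y_r)+\sum_{l\in J}\partial_rA_{jl}(y)\,\lambda_l(y_l). \tag{A.10}
$$

All coefficients in (A.9) and (A.10) are constant on the line, and $\partial_r\Psi\ne0$. The vector

$$
w(s)=\Big(\big(\lambda_l(y_l^*+s)\big)_{l\in J},\ \lambda'(\Psi(y^*)+s)\Big)
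$$

therefore solves $w'=Mw$ on $\mathbb R$ for a constant matrix $M$. Its entries are exponential polynomials, and so is $\lambda$. ∎

### A.8 Proof of Lemma A.3

If $\xi^c(y)\neq0$, then $(\varphi_t^c)'(y)=\xi^c(\varphi_t^c(y))/\xi^c(y)$, which is bounded in $t$. If $\xi^c(y)=0$, then $ce^{\mathrm i\tau y}$ is real and $(\varphi_t^c)'(y)=\exp(t\tau ce^{\mathrm i\tau y})$. The derivative is thus unbounded on $t\ge0$ exactly when $ce^{\mathrm i\tau y}$ is a positive real number.

If $a\ne0$, choose $z$ with $zae^{\mathrm i\tau y}>0$. The numerator in the lemma is unbounded, so the denominator is too. Hence $zbe^{\mathrm i\tau\tilde y}>0$, as claimed.

If $a=0$ and $b\ne0$, choose $z$ with $zbe^{\mathrm i\tau\tilde y}<0$. The numerator equals one and the denominator tends to zero, contrary to the hypothesis. ∎
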